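# Strong light-cone limit and the end of the plasmon branch in hot QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** The damping of hard fermions drops out of the soft photon polarization tensor of hot QED, except very close to the light-cone. The real and imaginary parts of the tensor are obtained here in this remaining region, for the complete soft scattering kernel and with controlled remainders. The compensation holds for $|q_0-q|\gg\nu\sim e^2\sqrt{qT\ln(T/q)}$ and fails at leading order otherwise. The collinear logarithm is cut off by $\nu$, and the asymptotic mass is negligible. The plasmon therefore crosses the light-cone at $q^2\simeq\frac34m_D^2\ln(1/e)$, whereas the improved hard thermal loop gives $m_D^2\ln(1/e)$. Its damping rate there is of order $e^{5/2}T$, and the branch ends on a cut shortly afterwards.

## I. Introduction

The hard thermal loop (HTL) expansion [1] is singular for light-like external momenta. Write the photon dispersion relations as $q^2+\Pi_L=0$ and $Q^2=\Pi_T$. For one massless Dirac fermion,

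$$\Pi_L^{HTL}=m_D^2\left[1-\frac{q_0}{2q}\ln\frac{q_0+q}{q_0-q}\right],\qquad m_D^2=\frac{e^2T^2}{3}.\tag{1}$$

Whatever cuts off this logarithm decides the fate of the plasmon at large momentum. In the improved HTL scheme [2,3] the cutoff is the asymptotic mass $m_\infty^2=e^2T^2/4$ (see also Ref. [4]). The plasmon then reaches the light-cone, undamped, at

$$q^2=m_D^2\left[\ln\frac8e+\frac12-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\right].\tag{2}$$

Here and below $e$ is the charge. Ref. [3] warned that higher orders might matter. For the QCD analogue of Eq. (2), the review [5] expects damping to change the constant but not the coefficient of the logarithm.

Damping must be accompanied by vertex corrections, which tend to cancel it [4,6]. Petitgirard [7] showed that the cancellation survives the inclusion of crossed graphs, both for $Q\sim e^2T$ and in a weak light-cone limit, $q\sim eT$ with $q_0-q\sim e^2T$. He found that his vertex ceases to solve the Bethe-Salpeter equation in a more collinear, strong limit, and left that limit open.

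The equation needed there has since been derived for photon and dilepton emission [8–10]. These works give the imaginary part of the tensor. The oscillator approximation to such equations goes back to Migdal [11], and its first logarithmic correction is known for emission rates [12,13]. Baier and Katkov [12] also used it for the complex forward amplitude of a hard real photon in cold matter.

For the collective modes of the plasma, the available corrections are of another kind. The two-loop tensor [14] contains no soft rescattering. Relaxation time models [15] miss the broadening of a resonance by small-angle diffusion, an effect familiar in non-relativistic plasmas [16]. The relativistic Fokker-Planck spectrum was recently studied without a self-consistent field [17].

It is shown below that the light-cone region is governed by the rate

$$\nu=e^2\sqrt{\frac{qTL}{6\pi}},\qquad L=\frac12\ln\frac{6TL}{\pi q}+2-2\gamma_E ,\tag{3}$$

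where $L$ is the large solution. To my knowledge, three results are new.

1. The compensation of Ref. [7] holds for $|q_0-q|\gg\nu$ and no further. Its remainder is given in Eqs. (18) and (19).
2. For $|q_0-q|\lesssim\nu$ the complex tensor is given by Eqs. (25) and (26). The error of the oscillator approximation is bounded, also below the real axis, where the plasmon pole lies.
3. Eq. (2) fails already in its leading coefficient and is replaced by Eq. (35). The leading-order plasmon pole crosses the light-cone once and disappears at a finite momentum.

The input is the leading-order equation of Sec. II, which rests on the usual power counting. Everything else is derived from it.

## II. Relevant graphs

Let $\delta=q_0-q$. The range considered is $q\sim e^aT$ up to logarithms, with $0<a<4$, and $|\delta|\ll\min(q,m_D)$. For a fermion of hard momentum $p$ almost parallel to $\mathbf q$, the resonant denominator is

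$$q_0+E_{\mathbf p}-E_{\mathbf p+\mathbf q}\simeq\frac{q}{2p^2}\,(p_\perp^2+M^2),\qquad M^2=m_\infty^2+\frac{2p^2\delta}{q}.\tag{4}$$

The vertex of Ref. [7] results when the change of $p_\perp$ in each scattering is neglected in Eq. (4). This change is now kept.

The two fermion lines act as opposite charges separated by a transverse distance $\mathbf b$, conjugate to $\mathbf p_\perp$. The soft field is Gaussian, because QED has no HTL vertices between photons. The sum of all self-energy, ladder and crossed graphs is therefore the exponential of the one-photon graphs. A photon of transverse momentum $l$ is correlated along the trajectory for a time $1/l$. If $\mathbf b$ varies slowly on that scale, the exponent is $-\int dt\,\mathcal V(b(t))$, with [8,9]

$$\mathcal V(b)=e^2T\!\int\!\frac{d^2l}{(2\pi)^2}\,\frac{m_D^2\,(1-\cos\mathbf l\cdot\mathbf b)}{l^2(l^2+m_D^2)}=\frac{e^2T}{2\pi}\,d(m_Db),\qquad d(r)=K_0(r)+\gamma_E+\ln\frac r2 .\tag{5}$$

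For $b\lesssim1/m_D$, photons with $l<\lambda\ll m_D$ supply a fraction $O(\lambda^2/m_D^2)$ of $\mathcal V$. The scale $e^2T$, which makes individual crossed graphs large, thus cancels in their sum [8].

With $x=p/T$, thermal averages are denoted by

$$\langle f\rangle=\int_0^\infty\! dx\,w(x)f,\qquad w=\frac{3x^2}{2\pi^2\cosh^2(x/2)},\qquad\langle x^s\rangle=\frac6{\pi^2}(1-2^{-1-s})\,\Gamma(s+3)\,\zeta(s+2).\tag{6}$$

Let $H=p_\perp^2+M^2+i(2p^2/q)\mathcal V(b)$. For $q\ll p$, Eqs. (2), (3), (14) and (15) of Ref. [10] read, in the present conventions,

$$\mathrm{Im}\,\Pi_L=-m_D^2\,\mathrm{Im}\left\langle\int\frac{d^2p_\perp}{2\pi}\,H^{-1}1\right\rangle,\qquad \mathrm{Im}\,\Pi_T=\frac{m_D^2}{2}\,\mathrm{Im}\left\langle\int\frac{d^2p_\perp}{2\pi p^2}\;\mathbf p_\perp\!\cdot H^{-1}\mathbf p_\perp\right\rangle.\tag{7}$$

Ref. [10] considers hard photons, and Ref. [8] establishes the transverse formula for real photons with $q\gg e^4T\ln(1/e)$. The two channels differ only in the external vertex, so the same counting applies to both. The inverse duration of the process will turn out to be $\omega\sim|\delta|+\nu$, and the angles are $\theta^2\sim\omega/q$. The neglected effects are then as follows.

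- The finite duration of a scattering gives an error $\min(1,\omega/l)$ for photons of weight $l\,dl/m_D^2$, hence $O(\omega/m_D)$ in total.
- Recoil gives $O(q/T)$. Non-collinear terms and corrections to the kernel give at most $O(\theta)+O(e)$.
- Large-angle and inelastic collisions give $O(e^4T\ln(1/e)/\omega)$.
- Graphs with the external photons on two different fermion loops, joined by two photons, vanish by Furry's theorem.

All these errors are positive powers of $e$. Such power corrections are not displayed below.

## III. Resummed polarization tensor

For $\mathcal V=0$ the tensor is the improved HTL. Near the light-cone it is

$$\Pi_L^{(0)}=m_D^2\left[1-\left\langle\ln\frac{2p}{M}\right\rangle\right],\qquad\Pi_T^{(0)}=\frac{m_D^2}{2}\left[1+\left\langle\frac{M^2}{p^2}\Big(1-\ln\frac{2p}M\Big)\right\rangle\right].\tag{8}$$

Set $r=m_Db$. With the measure $d^2p_\perp/2\pi$, the Fourier transforms of $H^{-1}1$ and $H^{-1}\mathbf p_\perp$ are $u_0(r)$ and $im_D\hat{\mathbf b}\,u_1(r)$. The functions $u_j$ are decaying solutions of

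$$\left[-\partial_r^2-\frac1r\partial_r+\frac{j^2}{r^2}+\mu+i\kappa\,d(r)\right]u_j=0,\qquad\mu=\frac{M^2}{m_D^2},\qquad\kappa=\frac{3p^2}{\pi qT}.\tag{9}$$

At the origin they have the same singularity as the free solutions. This defines two numbers $\Delta_j$:

$$u_j(r)-\mu^{j/2}K_j(\sqrt\mu\,r)=\Delta_j\,r^j+o(r^j).\tag{10}$$

Scattering changes the two integrals of Eq. (7) by the finite amounts $\Delta_0$ and $2m_D^2\Delta_1/p^2$.

The real parts follow from causality. The $\Delta_j$ are analytic for $\mathrm{Im}\,\delta>0$, where $\mathrm{Im}\,H>0$, and they vanish at large $|\delta|$ by Eq. (18). They are therefore the unsubtracted dispersion integrals of their imaginary parts. The dispersion relation for $\Pi-\Pi^{(0)}$ at fixed $q$ then gives

$$\Pi_L=\Pi_L^{(0)}-m_D^2\langle\Delta_0\rangle,\qquad\Pi_T=\Pi_T^{(0)}+m_D^4\langle\Delta_1/p^2\rangle.\tag{11}$$

Frequencies outside the collinear region add only terms that are regular at $\delta=0$. These are the ordinary two-loop and collisional corrections, of order $m_D^2(e^2+\nu^2/q^2)$ up to logarithms. They are power corrections to the effects found in Sec. VI.

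## IV. Complex rotation

The angular integral in Eq. (5) gives a representation with a positive density:

$$d(r)=\frac{r^2}{8}\,S(r^2),\qquad S(s)=8\int_0^\infty\frac{dv}{v}\,\frac{1-J_0(v)}{v^2+s}.\tag{12}$$

On the ray $\arg s=-\pi/4$, the factor $1/(v^2+s)$ has its argument in $[0,\pi/4]$ and a modulus of at least $1/(v^2+|s|)$. Together with the expansion of $K_0$, this gives on the whole ray

$$0\le\arg S\le\frac\pi4,\qquad\mathrm{Re}\,S(s)\ge\frac{S(|s|)}{\sqrt2},\qquad\Big|S(s)-\ln\frac{c_0}{s}\Big|\le C|s|^{1/2},\tag{13}$$

with $c_0=4\exp(2-2\gamma_E)$. For $s>0$ the function $sS(s)$ is increasing.

The decaying solution of Eq. (9) has the Liouville-Green behaviour $\exp[-r\sqrt{i\kappa\ln r}\,(1+o(1))]$ [18]. It therefore decays throughout $-\pi/8\le\arg r\le0$, and complex scaling [19] can be applied. Write $\sqrt i=\exp(i\pi/4)$ and put $r^2=y^2/(\sqrt i\,\Lambda)$, with $y>0$ and any $\Lambda>0$. Eq. (9) becomes $hu_j=0$ in the partial wave $j$, where

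$$h=-\nabla_y^2+4z+U(y),\qquad z=\frac{\mu}{4\sqrt i\,\Lambda},\qquad U=\frac{\kappa y^2}{8\Lambda^2}\,S\Big(\frac{y^2}{\sqrt i\,\Lambda}\Big).\tag{14}$$

Since $\mathrm{Re}\,U\to\infty$, the spectrum of $h$ is discrete. A bound $\|h\phi\|\ge\|\phi\|/C$ then implies $\|h^{-1}\|\le C$.

Normalize the solutions to $-\ln y$ and $1/y$ at the origin. Let $\tilde u_j$ be the solution for a comparison potential $U-W$, and write $u_j-\tilde u_j\simeq D_jy^j$ at small $y$. The two equations imply

$$[\,y(u_j'\tilde u_j-u_j\tilde u_j')\,]'=yWu_j\tilde u_j .$$

The bracket tends to $(j+1)D_j$ at the origin and to zero at infinity. Moreover $u_j-\tilde u_j=-h^{-1}W\tilde u_j$, because this difference is regular. Hence

$$\left|(j+1)D_j+\int_0^\infty\! y\,dy\,W\tilde u_j^2\right|\le\|h^{-1}\|\int_0^\infty\! y\,dy\,|W\tilde u_j|^2 .\tag{15}$$

In the variable $r$, the coefficient $D_j$ is multiplied by $(\sqrt i\,\Lambda)^j$. Both light-cone limits follow from Eq. (15).

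## V. Weak light-cone limit

Take $\Lambda=1$, $W=U$ and $0\le\arg\mu\le\pi$. The three terms of $(\phi,h\phi)$ have arguments $0$, $\arg\mu-\pi/4$, and a value in $[0,\pi/4]$. They lie in a sector of opening at most $3\pi/4$, so that

$$\|h^{-1}\|\le\frac1{|\mu|\cos(3\pi/8)}.\tag{16}$$

The first-order integral in Eq. (15) is evaluated with Eq. (13) and

$$\int_0^\infty dv\,v^{s-1}K_j^2(v)=2^{s-3}\,\frac{\Gamma(\frac s2+j)\,\Gamma(\frac s2)^2\,\Gamma(\frac s2-j)}{\Gamma(s)},\tag{17}$$

taken with its derivative at $s=4$. The integral on the right of Eq. (15) is $O(\kappa^2|\mu|^{j-3}\ln^2|\mu|)$. For $|\mu|\ge2$ and every $\kappa$,

$$\Delta_j=-\frac{i\kappa\,\mu^{j-2}}{24}\left[\ln\mu+\frac53+\frac j2+O(|\mu|^{-1/2})\right]+O\big(\kappa^2|\mu|^{j-4}\ln^2|\mu|\big).\tag{18}$$

This holds on both sides of the light-cone. The expansion parameter is $\kappa\ln|\mu|/|\mu|^2\sim\nu^2/(x^2|\delta|^2)$. Fermions with $x\lesssim\nu/|\delta|$ have a weight $O(\nu^3/|\delta|^3)$ and do not affect the leading term. For $|\delta|\gg\nu$, Eq. (6) thus gives the scattering contribution to $\Pi_L$ as

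$$-m_D^2\langle\Delta_0\rangle\simeq i\,m_D^2\,\frac{e^4qT}{96\pi^3\delta^2}\left[\ln\frac{3\pi^2\delta}{2e^2q}-2\gamma_E+\frac53\right].\tag{19}$$

The damping terms therefore cancel up to a relative remainder of order $\nu^2/\delta^2$. For $q\sim eT$ this extends the compensation from $\delta\sim e^2T$ to all $|\delta|\gg e^{5/2}T$, up to logarithms.

## VI. Strong light-cone limit

Now choose $\Lambda$ as the large solution of $8\Lambda^2=\kappa L_p$, with $L_p=\ln(c_0\Lambda)$. Then

$$z=\frac1{\sqrt i}\left(\frac{\delta}{\nu_p}+\frac{3}{16\Lambda}\right),\qquad\nu_p=\frac{2qm_D^2\Lambda}{p^2}=\frac\nu x\sqrt{\frac{L_p}{L}},\tag{20}$$

and $L_p=L$ at $p=T$. The asymptotic mass enters only through the term $3/(16\Lambda)$. This is a power correction, since $\Lambda\sim\sqrt{TL/q}$. By Eq. (13),

$$W\equiv U-y^2=\frac{y^2}{L_p}\left[\frac{i\pi}4-\ln y^2+O\big(y/\sqrt\Lambda\big)\right].\tag{21}$$

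At large $y$ this perturbation is as large as the oscillator potential, so $h^{-1}$ has to be bounded directly.

Fix $\epsilon>0$, and let $|\arg z|\le\pi-\epsilon$ and $|z|\le\sqrt\Lambda$. Put $c=\sin(\epsilon/2)$ and $R^2=48(1+|z|)/c$. For $y\le2R$ one has $y^2/\Lambda=O(\Lambda^{-1/2})$. At large $\Lambda$, Eq. (13) then gives $\arg U=O(1/L_p)$ and $\mathrm{Re}\,U\ge y^2/3$. For $y\ge2R$, Eq. (13) and the growth of $sS(s)$ give $\mathrm{Re}\,U\ge R^2/3$.

Let $\alpha(y)$ equal $-\frac12\arg z$ for $y\le R$, vanish for $y\ge2R$, and be linear in between. Then $\cos\alpha\ge c$, and

$$\mathrm{Re}\,[\exp(i\alpha)(U+4z)]\ge\begin{cases}cy^2/6+4c|z|,&y\le R,\\ cR^2/6-4|z|\ge4(1+|z|),&y\ge R.\end{cases}$$

Multiply $h\phi$ by $\exp(i\alpha)\bar\phi$ and integrate by parts. The term containing $\alpha'$ is supported in $y\ge R$, where

$$|\alpha'\phi\nabla\phi|\le\frac c2|\nabla\phi|^2+\frac{\pi^2}{8cR^2}|\phi|^2\le\frac c2|\nabla\phi|^2+|\phi|^2 .$$

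It follows that

$$\mathrm{Re}\int d^2y\,\exp(i\alpha)\,\bar\phi\,h\phi\ \ge\ \frac c6\int d^2y\left[|\nabla\phi|^2+\min(y^2,1)\,|\phi|^2\right].\tag{22}$$

The spectrum of $-\nabla^2+\min(y^2,1)$ has a strictly positive lower bound. Thus $\|h^{-1}\|\le C_\epsilon$, uniformly in $\Lambda$ and $z$. A Neumann series extends this bound to a small fixed disc around $z=0$.

The oscillator solutions are

$$\tilde u_j(y;z)=\frac{y^j}2\int_0^\infty\frac{d\tau}{\sinh^{j+1}\tau}\,\exp\Big(-2z\tau-\frac{y^2}2\coth\tau\Big).\tag{23}$$

Turn the contour to $\arg\tau=-\frac12\arg z$, and let $\tau_1=\mathrm{Re}\,\tau$. There $\mathrm{Re}(z\tau)\ge0$, $|\sinh\tau|\ge\sinh\tau_1$ and $\mathrm{Re}\coth\tau\ge c^2\coth\tau_1$. Hence $|\tilde u_j(y;z)|\le c^{-1-j}\tilde u_j(cy;0)$. For $|z|\le\frac14$ one has directly $|\tilde u_j(y;z)|\le\tilde u_j(y;-\frac14)$. These majorants decay like Gaussians, so the right side of Eq. (15) is uniformly $O(L_p^{-2})$.

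The substitution $\coth\tau=1+2t$ turns Eq. (23) into a confluent hypergeometric integral. At small $y$ [18],

$$\tilde u_0\simeq-\ln y-\gamma_E-\tfrac12\psi(\tfrac12+z),\qquad\tilde u_1\simeq\frac1y+y\left[z\big(\ln y^2+\psi(1+z)+2\gamma_E-1\big)-\tfrac12\right].$$

Subtracting the free solutions and using Eq. (15) gives

$$\begin{aligned}\Delta_0&=\tfrac12\big[\ln z-\psi(\tfrac12+z)\big]-\frac{B_0(z)}{L_p}+O(L_p^{-2}),\\ \Delta_1&=\sqrt i\,\Lambda\left[z\psi(1+z)-z\ln z-\frac12-\frac{B_1(z)}{2L_p}+O(L_p^{-2})\right],\\ B_j(z)&=\int_0^\infty dy\,y^3\Big(\frac{i\pi}4-\ln y^2\Big)\tilde u_j^2(y;z).\end{aligned}\tag{24}$$

For $|\delta|\lesssim\nu$, the conditions on $\Lambda$ and $z$ are met when $(q/T)^{1/4}<x<(T/q)^{1/4}$. The remaining fermions give a power correction.

Now insert $M^2/p^2=2\sqrt i\,\nu_pz/q$ into Eq. (8). The terms in $\ln z$ cancel against those of Eq. (24), so the threshold of the improved HTL disappears. Eq. (11) becomes

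$$\boxed{\ \Pi_L=m_D^2-\frac{m_D^2}2\left\langle\ln\frac{2q}{\nu_p}-\frac{i\pi}4-\psi(\tfrac12+z)-\frac{2B_0(z)}{L_p}+O(L^{-2})\right\rangle\ }\tag{25}$$

$$\boxed{\ \Pi_T=\frac{m_D^2}2-\frac{\sqrt i\,m_D^2}{2q}\left\langle\nu_p\left[\frac12+z\Big(\ln\frac{2q}{\nu_p}-\frac{i\pi}4-2-\psi(1+z)\Big)+\frac{B_1(z)}{2L_p}+O(L^{-2})\right]\right\rangle\ }\tag{26}$$

These formulas hold uniformly for bounded complex $\delta/\nu$, outside an arbitrarily thin fixed wedge around $\arg\delta=-3\pi/4$.

On the light-cone, $\tilde u_0=\frac12K_0(y^2/2)$ and $\tilde u_1=\exp(-y^2/2)/y$. Therefore

$$B_0(0)=\tfrac14\big(1+\gamma_E-2\ln2+\tfrac{i\pi}4\big),\qquad B_1(0)=\tfrac12\big(\gamma_E+\tfrac{i\pi}4\big).$$

As a check, the effect of $B_1(0)$ on $\mathrm{Im}\,\Pi_T$ is to replace $L_p$ by $\ln4\Lambda+2-\gamma_E+\pi/4$. This reproduces the constant known from emission rates [13].

Eq. (6) gives $\langle1/x\rangle=6\ln2/\pi^2$ and $\langle\ln x\rangle=\frac32-\gamma_E+\ln2+\zeta'(2)/\zeta(2)$. At $q_0=q$ one then finds

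$$\mathrm{Re}\,\Pi_L=-\frac{m_D^2}2\left[\ln\frac{16q}\nu-\frac12+\frac{\zeta'(2)}{\zeta(2)}+O(L^{-1})\right],\tag{27}$$

$$\mathrm{Im}\,\Pi_L=\frac{\pi m_D^2}8\left[1+\frac1{2L}+O(L^{-2})\right],\tag{28}$$

$$\Pi_T=\frac{m_D^2}2\left[1-\sqrt i\;\frac{3\ln2}{\pi^2}\,\frac\nu q\,\big(1+O(L^{-1})\big)\right].\tag{29}$$

For $q\sim e^aT$, the leading term of Eq. (27) is $-(1-a/4)\,m_D^2\ln(1/e)$. The improved HTL gives $-m_D^2\ln(1/e)$ for every $a$. It also has no imaginary part on the light-cone, whereas Eq. (28) is one quarter of the full Landau value $\pi m_D^2/2$.

The compensation thus fails at leading order for $|\delta|\lesssim\nu$. This includes a strip $|\delta|\lesssim e^3T$ of the infrared region $q\sim e^2T$.

## VII. End of the plasmon branch

Put $Z=\delta/(\sqrt i\,\nu)$. One has $L_p=L+O(|\ln x|)$, and $z\psi'(\frac12+z)$ is bounded outside the wedge. Eq. (25) therefore gives

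$$q^2+\Pi_L=\frac{m_D^2}2\left[F(Z)-\sigma+\frac{i\pi}4+O(L^{-1})\right],\tag{30}$$

$$F(Z)=\big\langle\psi(\tfrac12+xZ)-\ln x\big\rangle,\qquad\sigma=\ln\frac{2q}\nu-2-\frac{2q^2}{m_D^2}.\tag{31}$$

The function $F$ contains no parameter, and $\sigma$ decreases with $q$ for $q\gtrsim m_D$. The plasmon is a root of $F(Z)=\sigma-i\pi/4$. Since $\mathrm{Im}\,F$ has the sign of $\mathrm{Im}\,Z$, all roots lie in the lower half-plane.

The partial fractions of $\psi$ give

$$F(Z)=\ln Z-\int_0^\infty dt\,\frac{\rho(t)-1}{t+Z},\qquad\rho(t)=\frac1t\sum_{n\ge0}w\Big(\frac{n+\frac12}t\Big).\tag{32}$$

The density $\rho$ is smooth and vanishes exponentially as $t\to0$. By Poisson summation it tends exponentially to $1$ as $t\to\infty$, because $w$ is even and analytic in a strip. Hence $F$ is continuous in the closed lower half-plane, $F=\ln Z+o(1)$ at infinity, and $\mathrm{Im}\,F(-t-i0)=-\pi\rho(t)$.

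A root can reach the cut only where $\rho=\frac14$. Now $\rho$ is the midpoint sum of $w$ with step $\eta=1/t$. For a non-negative unimodal function, such a sum differs from the integral by at most $\eta$ times the maximum. There are three cases.

- For $\eta\le2.4$, the bound $\cosh u\ge1+u^2/2$ gives $w\le3/\pi^2$. Thus $\rho\ge1-7.2/\pi^2>\frac14$.
- For $2.4\le\eta\le8$, the first term of the sum is $(24/\pi^2)\,u^3/\cosh^2u$ with $u=\eta/4$. It is log-concave and exceeds $\frac13$ at both ends, so $\rho>\frac14$.
- For $\eta\ge8$, each term is proportional to $u^3/\cosh^2u$ with $u=(2n+1)\eta/4\ge2$. Hence $\rho$ decreases strictly to zero.

So $\rho-\frac14$ has a single zero $t_e$, and changes sign there. The first term alone gives $t_e\simeq0.065$. Define $\sigma_e=\mathrm{Re}\,F(-t_e-i0)$.

Consider the image under $F$ of the boundary of a large lower half-disc. It crosses the half-line $\{s-i\pi/4:\ s<\sigma\}$ once if $\sigma>\sigma_e$, and never if $\sigma<\sigma_e$. By the argument principle, **there is exactly one root, a simple one, for $\sigma>\sigma_e$, and none for $\sigma<\sigma_e$.**

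For large $\sigma$ the root is $Z\simeq\exp(\sigma-i\pi/4)$. This is the HTL branch $\delta=2q\exp(-2-2q^2/m_D^2)$. As $\sigma$ decreases to $\sigma_e$, the root tends to $-t_e$. Indeed, an interior limit point would produce roots for $\sigma<\sigma_e$, by the open mapping theorem.

On its way the root must cross the light-cone $\mathrm{Re}\,\delta=0$, which is the ray $Z=-(1+i)\xi$ with $\xi>0$. The condition for this is

$$\langle k(\xi x)\rangle=0,\qquad k(v)=\sum_{n\ge0}\frac{v}{(n+\frac12-v)^2+v^2}-\frac\pi4 .\tag{33}$$

The function $k$ starts at $-\pi/4$ and increases term by term up to $v=1/\sqrt8$. From there to $v=1$ it is positive, because the first term is at least $\frac45$. For $v\ge1$ the midpoint bound gives $k\ge\frac\pi2-\frac1v>0$. Thus $k$ changes sign once, at some $v_0$.

The function $g(v)=\partial_\xi\ln w(v/\xi)$ is strictly increasing in $v$. At any solution of Eq. (33),

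$$\partial_\xi\int dv\,k(v)\,w(v/\xi)=\int dv\,k(v)\,[g(v)-g(v_0)]\,w(v/\xi)>0 .$$

The solution $\xi_c$ is therefore unique, and the crossing is transversal. It occurs at $\sigma_c=\mathrm{Re}\,F(-(1+i)\xi_c)>\sigma_e$.

By Rouché's theorem, the remainder in Eq. (30) moves the root by $O(1/L)$ at any fixed $\sigma>\sigma_e$. At fixed $\sigma<\sigma_e$ it creates no root with bounded $Z$ outside the wedge around the cut. The crossing momentum $q_c$ and the damping rate there are consequently

$$q_c^2=\frac{m_D^2}2\left[\ln\frac{2q_c}\nu-2-\sigma_c+O(L^{-1})\right],\qquad\gamma_c=\sqrt2\,\xi_c\,\nu\,\big[1+O(L^{-1})\big].\tag{34}$$

With $\ell=\ln(1/e)$, the first iteration gives $q_c\simeq eT\sqrt\ell/2$ and $L\simeq\ell/2$. The second gives

$$\boxed{\ \frac{q_c^2}{m_D^2}=\frac34\,\ell-\frac18\ln\ell+\frac14\ln(24\pi)-1-\frac{\sigma_c}2+O\Big(\frac{\ln\ell}\ell\Big),\qquad\gamma_c\simeq\frac{\xi_c}{\sqrt{12\pi}}\;e^{5/2}\,\ell^{3/4}\,T\ }\tag{35}$$

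This replaces Eq. (2). Beyond $q_c$ the mode is space-like. In the weak coupling limit it ends on the cut at

$$q_e^2=q_c^2+\tfrac12(\sigma_c-\sigma_e)\,m_D^2,\qquad q_0=q_e-\sqrt i\;t_e\,\nu .\tag{36}$$

The constants $\xi_c$, $t_e$, $\sigma_c$ and $\sigma_e$ are pure numbers, fixed by Eqs. (31)–(33).

The statements about the pole concern the continuation of the leading-order tensor (11), and the structure inside the thin wedge at finite $L$ has not been resolved. At the physical value of $e$ the logarithms are not large, and Eqs. (9)–(11) should then be used without expanding in $1/L$. Transverse photons are unaffected at leading order, because their mass shell stays at $\delta\gg\nu$ for $q\ll T$. Finally, Eq. (5) relies on the neutrality of the photon, so the gluonic plasmon requires a separate study.
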